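# Robust Mean-Payoff Games are Undecidable in Two Dimensions and Highly Undecidable in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a robust multidimensional mean-payoff game, two players build an infinite path in a finite graph with vector weights, and a boolean condition on the limit-average weights determines the winner. Velner proved that deciding the winner is undecidable in ten dimensions. We prove undecidability in two dimensions, which is optimal. If every dimension may occur in only one atom, four dimensions suffice. We also determine the exact degree of the general problem: it is many-one equivalent to solving parity games on two-counter machines. In particular, it is both $\Sigma^1_1$-hard and $\Pi^1_1$-hard.

## 1 Introduction

Games on weighted graphs model a system that must meet a quantitative specification in every environment. When several resources are involved, each edge carries a vector of weights, and the specification constrains the long-run average of each coordinate. Specifications closed under all boolean operations are called *robust*. Velner [15] showed that games with robust specifications are undecidable in ten dimensions, by a reduction from the halting problem. This leaves two questions: how many dimensions are needed, and how undecidable is the problem? In this work we answer both.

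- The problem is undecidable in **two dimensions**, for one fixed condition (Theorem 1). In one dimension it is decidable [7].
- The condition of Theorem 1 compares each dimension with several thresholds. The condition of [15] is positive and has one atom per dimension, with threshold $0$. In that format **four dimensions** suffice (Theorem 2).
- The general problem is **many-one equivalent to solving two-counter parity games** (Theorem 3). It therefore lies outside $\Sigma^1_1\cup\Pi^1_1$, and the winner may have no hyperarithmetical winning strategy.

**Related work.** One-player versions of the problem are decidable [1,5]. Two-player games are decidable for conjunctions of lim-inf and lim-sup lower bounds [16], and for positive combinations of lim-inf lower bounds [17]. Hunter and Raskin [7] solve one-dimensional games, whose conditions are finite unions of intervals, in PSPACE. Finite-memory strategies are studied in [14]. We know of no earlier improvement on the ten dimensions of [15], and of no earlier lower bound beyond the halting problem. Parity games on computable graphs correspond to arithmetic with nested fixpoints [4,8], so Theorem 3 places mean-payoff games at the level of that logic.

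Several ingredients are borrowed. The cycle of reset, sim and blame gadgets, and the use of a guard dimension, are Velner's [15]. The encoding of counters by prime powers is Minsky's [11]. Letting the opponent verify a zero test by repeated multiplication is familiar from weighted timed games [3]. Our upper bound uses ordinal signatures as in [6], and its recursion is modelled on Zielonka's treatment of Muller games [18].

**Structure of this paper.** Section 2 contains the definitions. Section 3 describes the two reductions from the halting problem. Section 4 proves them correct and extends the second one to parity games. Section 5 proves the matching upper bound, and Section 6 discusses what remains open.

## 2 Robust Multidimensional Mean-Payoff Games

**Game graphs, plays and strategies.** A game graph is a finite directed graph with an initial vertex and no dead ends. Each vertex belongs to player 1 or player 2, and each edge has a weight in $\mathbb Q^k$. In a *move*, the owner of the current vertex chooses an outgoing edge. A *history* is a finite path from the initial vertex, and a *play* is an infinite one. Strategies may depend on the whole history. The *time* $t$ is the number of moves made so far.

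**Mean-payoff conditions.** We write $\underline i$ and $\overline i$ for the lim-inf and the lim-sup of the average weight in dimension $i$. A *condition* is a boolean formula over atoms $\underline i\sim\nu$, where $\nu\in\mathbb Q$ and ${\sim}\in\{<,\le,\ge,>\}$. Negating a dimension exchanges the two limits, so $\overline i$ may be used in place of $\underline i$. None of our lower bounds uses both limits of one dimension. Player 1 is the *winner* if some strategy of his guarantees the condition.

**Two-counter parity games.** Such a game has finitely many states and two counters $c_1,c_2$, initially $0$. Each state has a priority and one instruction, which is one of the following:

- increment a counter and jump;
- test a counter for zero, decrement it if it is positive, and jump according to the result;
- let a specified player choose between two successor states.

Player 1 wins if the largest priority seen infinitely often is even.

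We use three standard facts. Borel games, and hence parity games, are determined [9]. A parity game on a computable finitely branching graph, with a given finite set of priorities, can be effectively converted into a two-counter parity game with the same winner: run Minsky's simulation [11] between moves, at the least priority. Finally, it is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a run that visits a given state infinitely often [2].

## 3 Reductions from the Halting Problem and Informal Proof of Correctness

Let $M$ be a deterministic two-counter machine. We first translate $M$ into a program over three registers, and then realize this program as a game graph in two ways.

**Transfer programs.** The registers are $u,v,s$, and their values form a vector $z$. We write $e_h$ for the unit vector of register $h$, $\Sigma z$ for the sum of the entries, and $\|z\|$ for the $\ell_1$-norm.

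A *transfer* is a pair $(w,i)$, where $i$ is a register and $w$ is an integer vector with $w_i=-1$ and $\Sigma w\ge1$. It maps $z$ to $z+z_iw$, and so empties register $i$. It *fails* if the result has a negative entry. A *program* is a finite flow graph whose nodes are transfers, choices of either player, and end nodes. An *ideal run* follows the program from the vector $e_s$, and we denote its current value by $z^*$.

Our program starts with the transfer $(e_u+e_v-e_s,\,s)$. It then uses the following macros, each entered with $z_s=0$.

- *Multiply $h$ by $b^2$:* perform $(be_s-e_h,\,h)$ and then $(be_h-e_s,\,s)$.
- *Assert $v\le u$:* perform $(3e_s-e_u-e_v,\,v)$ and end. This fails iff $z_v>z_u$. Asserting $u\le v$ is symmetric.
- *Reject:* perform $(3e_v-e_u-e_s,\,u)$ and end. This always fails.
- *Check$(F)$*, for $F\subseteq\{4,9\}$: player 2 may assert $v\le u$. If he does not, player 1 either asserts $u\le v$, or multiplies $v$ by an element of $F$ and the check starts over.

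The counters are encoded by $z_u/z_v=4^{c_1}9^{c_2}$. To increment $c_1$, multiply $u$ by $4$. At a test of $c_1$, player 1 declares the result.

- If he declares zero, both $u$ and $v$ are multiplied by $4$, and player 2 may branch to Check$(\{9\})$.
- If he declares positive, $v$ is multiplied by $4$, and player 2 may branch to Check$(\{4,9\})$.

Counter $c_2$ is treated in the same way, with $4$ and $9$ exchanged. The halting state rejects.

**The sim gadget.** In both game graphs, $z$ is a linear function of the total weights and the time. A transfer $(w,i)$ becomes a loop controlled by player 1, each move of which adds $\hat w=w/\Sigma w$ to $z$. He is supposed to leave the loop when $z_i=0$. After he leaves, player 2 either lets the program continue or *accuses* him, which leads to a blame gadget. Edges with no specified weight are *idle* and have weight zero. Blame gadgets and end nodes lead to a reset gadget, after which the program restarts. A *phase* consists of a reset and everything up to the next reset.

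**The blame and reset gadgets in two dimensions.** Let $x,y$ be the total weights at time $t$, and let $p=(x,y)/t$. Define
$$z_u=y-x,\qquad z_v=(2x-y)/3,\qquad z_s=t-z_u-z_v .$$
Thus $z/t$ gives the barycentric coordinates of $p$ in the triangle with vertices $(1,2),(3,3),(0,0)$. An idle edge adds $e_s$ to $z$, and an edge of weight $(\hat w_u+3\hat w_v,\ 2\hat w_u+3\hat w_v)$ adds $\hat w$. For our program all these weights lie in $[-10,10]^2$. The loop of a transfer is a cycle of two such edges through a player-2 vertex, at which he may also accuse.

Let $h_1,\dots,h_6$ be the affine functions $\pm z_u/t,\pm z_v/t,\pm z_s/t$ of $p$. Their zero lines are $p_y=p_x$, $p_y=2p_x$ and $p_y=(p_x+3)/2$. Put $\alpha_j=10^{j+1}$ and $K_j=\alpha_j/4$. On the line $h_j=0$, let $(\alpha_j,\beta_j)$ and $r_j$ be the points with first coordinates $\alpha_j$ and $\alpha_j+1$. Then
$$h_j(p)=a_j(p_x-\alpha_j)-b_j(p_y-\beta_j)\quad\text{with } a_jb_j>0,$$
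and, in both coordinates,
$$(10,10)<(K_1,K_1)<(\alpha_1,\beta_1)<r_1<(K_2,K_2)<(\alpha_2,\beta_2)<r_2<\cdots \tag{1}$$

An accusation claims that some register is negative or, at the end of a transfer $(w,i)$, that $z_i$ is positive. Each claim has the form $h_j(p)>0$, and it leads to the following two gadgets in turn.

- *Blame gadget $j$* is a player-2 vertex with a loop of weight $r_j$.
- *Reset gadget $j$* consists of three consecutive player-1 vertices with loops of weights $(K_j,-K_j)$, $(-K_j,K_j)$, $(K_j,-K_j)$, followed by a player-2 vertex with an idle loop.

End nodes lead to reset gadget 1, where the play also starts. The condition is
$$\varphi_2=(\overline x\ge0)\wedge(\overline y\ge0)\wedge\bigwedge_{j=1}^6C_j,\qquad
C_j=\begin{cases}\overline x\le\alpha_j\ \vee\ \overline y\ge\beta_j&\text{if }a_j>0,\\ \overline y\le\beta_j\ \vee\ \overline x\ge\alpha_j&\text{if }a_j<0.\end{cases}$$

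**The blame and reset gadgets for four atoms.** Here each register is a dimension, and a guard dimension $g$ has total $-\Sigma z$. Transfer loops are self-loops. An accusation after $(w,i)$ names the register $i$. It leads to the following sequence of loops, where $j=s$ if $i\ne s$ and $j=u$ otherwise.

1. For each register $h\notin\{i,j\}$, a *collecting loop* of player 1 adds $2e_j-e_h$.
2. A loop of player 2, the *race*, adds $-e_j$.
3. If $j=u$, a loop of player 1 adds $2e_s-e_u$.

End nodes lead to the same gadget with no accused register and $j=s$. The reset gadget, where the play starts, is a loop of player 2 that adds $e_s$. The condition is
$$\varphi_4=(\underline u\ge0\wedge\underline v\ge0\wedge\underline s\ge0)\vee\overline g\ge0 .$$

**Correctness of the reductions.** If $M$ halts, player 1 can avoid a failure only by performing some transfer with an error proportional to the elapsed time. In two dimensions, this error puts $p$ on the wrong side of a line $h_j=0$. The blame loop then carries $p$ past the corner $(\alpha_j,\beta_j)$ on the side that violates $C_j$. With four atoms, a leftover in the accused register lets player 2 make another register negative while $\Sigma z$ stays positive. If $M$ does not halt, player 1 performs the transfers accurately and no accusation succeeds.

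## 4 Detailed Proof

### 4.1 Ideal and actual runs

**Lemma 1.** *If $M$ does not halt, player 1 has a strategy under which no transfer of the ideal run fails. If $M$ halts, there is an $N$ such that player 2 can force a failure within $N$ nodes.*

*Proof.* If $z_u/z_v$ is a product of elements of $F$, player 1 passes Check$(F)$ by multiplying until $z_u=z_v$. Otherwise equality never occurs. Player 2 then asserts $v\le u$ as soon as it is false, and any earlier assertion by player 1 fails. By unique factorization, player 1 can therefore pass a check iff his declaration was true. So he avoids failure by telling the truth if $M$ does not halt. If $M$ halts, player 2 checks the first false declaration, and without one the run rejects. König's lemma gives $N$. ∎

A phase is *$\epsilon$-prepared* if the program starts at a time $T\ge1/\epsilon$ with $\|z-Te_s\|\le\epsilon T$. In both graphs player 2 can ensure this with his reset loop. A transfer $(w,i)$ completed at time $t$ is *$\epsilon$-faulty* if $z_i>\epsilon t$ or some register is below $-\epsilon t$.

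**Lemma 2.** *Fix a program and a number $N$. The following holds for all sufficiently small $\epsilon>0$. Suppose that an $\epsilon$-prepared phase has passed at most $N$ nodes without an $\epsilon$-faulty transfer. Then the ideal run through these nodes has no failure, $\|z-Tz^*\|\le T/2$, and at most $T$ idle moves were made since time $T$.*

*Proof.* Implicit constants depend only on the program and $N$. We show by induction over the nodes that $t=O(T)$ and $\|z-Tz^*\|=O(\epsilon T)$. Idle moves contribute $O(1)=O(\epsilon T)$.

Suppose that a transfer $(w,i)$ starts with ideal value $z^*$ and takes $n$ loop moves. It ends at time $O(T)+n$ with
$$z_i=Tz_i^*-n/\Sigma w+O(\epsilon T).$$
Since $z_i\ge-\epsilon t$, we get $n=O(T)$. Then $|z_i|\le\epsilon t$ gives $n/\Sigma w=Tz_i^*+O(\epsilon T)$, which restores the invariant.

Ideal values are integers. A failure would thus leave some register at most $-T+O(\epsilon T)<-\epsilon t$, and the transfer would be faulty. ∎

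### 4.2 Two dimensions

**Proposition 1.** *If $M$ halts, then player 2 has a strategy that violates $\varphi_2$.*

*Proof.* Take $N$ from Lemma 1 and a small $\epsilon$ from Lemma 2. Player 2 makes every phase $\epsilon$-prepared, follows his strategy from Lemma 1, and accuses as soon as he has a claim with $h_j(p)>\epsilon$.

Player 1 cannot stay forever in a transfer loop, because $z/t$ would tend to $\hat w$, which has an entry below $-\epsilon$. If he stays forever in a reset loop, then $\overline x$ or $\overline y$ is negative. So we may assume that there are infinitely many phases. By Lemmas 1 and 2, each of them contains an accusation.

The program starts with $p\in[-10,10]^2$, and $p$ stays in this square by convexity. In a late phase, blame gadget $j$ is therefore entered at a point $p^0$ of the square with $h_j(p^0)>\epsilon/2$. During its loop,
$$p=r_j+\lambda(p^0-r_j),\qquad h_j(p)=\lambda h_j(p^0),$$
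where $\lambda$ decreases from $1$ towards $0$ in steps of size $O(1/t)$.

Suppose that $a_j>0$. The other case is the same with the coordinates exchanged. The segment from $p^0$ to $r_j$ meets the line $p_x=\alpha_j$ at some $\lambda\ge1/(\alpha_j+11)$. At that point
$$b_j(\beta_j-p_y)\ge\frac{\epsilon}{2(\alpha_j+11)}.$$
The slope of the segment is positive and bounded. Hence there is an $\eta\in(0,1)$, depending only on $\epsilon$, such that in late phases player 2 can leave the loop with $p_x\ge\alpha_j+\eta$ and $p_y\le\beta_j-\eta$. He does so whenever he can, and otherwise leaves at once.

Let $j$ be the largest index used infinitely often, again with $a_j>0$ by symmetry. Then $\overline x\ge\alpha_j+\eta$. By (1), every edge used infinitely often, except blame loop $j$, has $y$-weight at most $K_j<\beta_j-1$. In that loop $p_y$ increases to at most $\beta_j-\eta$. Thus $\overline y\le\beta_j-\eta$, and $C_j$ is violated. ∎

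**Proposition 2.** *If $M$ does not halt, then player 1 has a strategy that guarantees $\varphi_2$.*

*Proof.* In the $n$-th reset, player 1 takes the first loop until $p$ is within $1/n$ of its weight and $t\ge n$. He takes the second loop until $p$ is within $1/n$ of its weight, and the third until $x\ge0$. These loops do not change $x+y$, so he leaves with $p=o(1)$ as $n\to\infty$. The idle loop of player 2 preserves this. The program thus starts at a time $T$ with $z=Te_s+o(T)$.

Player 1 picks an even $L$ with $|L-T|\le1$ and follows his strategy from Lemma 1. In a transfer $(w,i)$ he makes $Lz_i^*\Sigma w$ loop moves. Then $z$ differs from $L$ times the interpolated ideal run, which is nonnegative, only by the initial error and the idle moves. Every machine step and every iteration of a check multiplies $z_u^*z_v^*$ by at least $4$, so the phase has $O(\log t)$ idle moves up to time $t$. Hence accusations in the $n$-th phase have $h_j(p)\le\epsilon_n$, where $\epsilon_n\to0$. This inequality persists throughout the blame loop, since $h_j(r_j)=0$.

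Observe that $C_i$ holds whenever $(\overline x,\overline y)$ is above $(\alpha_i,\beta_i)$ in both coordinates, or below it in both. Suppose first that there are finitely many phases. Either player 2 stays in a loop, so that $p$ tends to some $r_j$ or to $(0,0)$, or the program runs forever, so that $p$ approaches the triangle. In each case $\varphi_2$ holds by (1).

Otherwise let $j$ be the largest index of a reset gadget visited infinitely often. The first two reset loops give $\overline x,\overline y\ge K_j$. All weights used infinitely often are at most $r_j$ in both coordinates. By (1), it remains only to verify $C_j$.

Suppose that $a_j>0$, the other case being symmetric, and that $\overline x>\alpha_j$. Of the edges used infinitely often, only blame loop $j$ has $x$-weight above $\alpha_j$. So $p_x>\alpha_j$ holds infinitely often during that loop. At those times $h_j(p)\le o(1)$ gives $p_y\ge\beta_j-o(1)$. Hence $\overline y\ge\beta_j$. ∎

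**Theorem 1.** *Deciding the winner of a robust mean-payoff game with two dimensions is undecidable, even for the fixed condition $\varphi_2$.*

### 4.3 Four atoms

The next two lemmas hold for programs with any number of registers. Let
$$\psi=\Big(\bigwedge_{h\text{ register}}\underline h\ge0\Big)\vee\overline g>0 .$$
For three registers, $\psi$ implies $\varphi_4$.

**Lemma 3.** *Suppose that in every phase player 1 follows a strategy whose ideal runs have no failure. Then he can choose the lengths of his loops so that $\psi$ holds.*

*Proof.* Player 1 keeps a vector $\tilde z$ of *virtual registers*. Every move changes $\tilde z$ as it changes $z$, except that the race does not decrease $\tilde z_j$ below $0$. He leaves each loop exactly when the virtual register that it drains is $0$. Every run of the program then starts with $\tilde z=Le_s$ for an integer $L\ge0$, and follows $L$ times the ideal run. So $\tilde z\ge0$ always, and during a race only $\tilde z_j$ can be nonzero.

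The debt $D=\tilde z-z\ge0$ therefore grows only at moments when $\tilde z=0$. At those moments the total in dimension $g$ is $\Sigma D$. Hence either $\overline g>0$, or $D=o(t)$ and every register has a nonnegative lim-inf. ∎

**Lemma 4.** *There is a constant $C$, depending only on the program, with the following property. Suppose that a blame gadget is entered at time $t_0$, that every register stays at least $-t/2$ during the collecting loops, and that the race does not continue past $\Sigma z=0$. Then the race ends by time $Ct_0$.*

*Proof.* Let $W$ bound the weights. A collecting loop that starts at time $t$ and takes $n$ moves satisfies $Wt-n\ge-(t+n)/2$, so $n=O(t)$. A race that starts at time $t$ takes at most $\Sigma z\le t$ moves. ∎

**Proposition 3.** *If $M$ halts, then player 2 has a strategy that violates $\varphi_4$.*

*Proof.* Choose $N$ and $\epsilon$ as before, and put $\eta=\epsilon/(4C)$. Player 2 prepares every phase, follows Lemma 1, and accuses at the first $\epsilon$-faulty transfer. He continues the race as long as $\Sigma z>\eta t$. Every other loop move adds $1$ to $\Sigma z$, and a phase has boundedly many idle moves. Thus $\Sigma z\ge\eta t-O(1)$ throughout, and $\overline g\le-\eta$.

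Suppose that $\underline u,\underline v,\underline s\ge0$. Then player 1 leaves each of his loops, and all registers are at least $-o(t)$. In a late phase the faulty transfer, completed at time $t_0$, must therefore have $z_i>\epsilon t_0$. By Lemma 4 the race ends at a time $t\le2Ct_0$. At that time $z_i>2\eta t$ and $\Sigma z\le\eta t$, so another register is below $-\eta t/2$. This is a contradiction. ∎

Lemmas 1 and 3 give the converse direction, and we obtain the following.

**Theorem 2.** *Deciding the winner is undecidable for the fixed four-dimensional condition $(\underline u\ge0\wedge\underline v\ge0\wedge\underline s\ge0)\vee\overline g\ge0$.*

### 4.4 Extending the reduction to two-counter parity games

Consider a two-counter parity game with priorities in $\{0,\dots,d\}$, where $d$ is even. For a finite play $\xi$ of this game, let $|\xi|$ be the number of instructions executed. Let $n_q(\xi)$ count those executed at priority at least $q$. Thus $n_0(\xi)=|\xi|$ and $n_{d+1}(\xi)=0$.

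We add registers $f_0,\dots,f_{d+1}$, which the first transfer fills along with $u$ and $v$. One step of the program now has three parts.

1. Player 2, and then player 1, may *stop*.
2. One instruction is simulated. Choice instructions become choice nodes.
3. Each $f_q$ is multiplied by $9$ if the priority of this instruction was at least $q$, and by $16$ otherwise.

At a stop after the finite play $\xi$, we have
$$z^*_{f_q}=16^{|\xi|}(9/16)^{n_q(\xi)},\qquad \Sigma z^*=\Theta(16^{|\xi|}). \tag{2}$$

We build the graph as for four atoms, with additional dimensions $m_1,\dots,m_d$, $b_1,b_2$ and $\ell$. A stop by player $j$ leads to a copy of the blame gadget with no accused register. In this copy, the loop collecting $f_0$ has weight $1$ in $b_j$, and the loop collecting $f_q$ has weight $1$ in $m_q$ for $1\le q\le d$. The reset gadget begins with an extra loop of player 1, which adds $e_s$ and has weight $1$ in $\ell$. All other weights in the new dimensions are $0$.

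Let $q^*$ be the least $q$ with $\overline{m_q}>0$, or $d+1$ if there is none. The condition is
$$\psi\ \wedge\ \underline\ell<1\ \wedge\ \overline{b_1}\le0\ \wedge\ \big(\overline{b_2}>0\ \vee\ q^*\text{ is odd}\big). \tag{3}$$

Let $P$ be the winner of the parity game. In every phase he follows one fixed winning strategy. He remembers the set $\mathcal T$ of finite plays at which he has stopped, and he stops at the first $\xi\notin\mathcal T$. So $\mathcal T$ is prefix-closed. In the $n$-th phase he uses his reset loop to multiply the time by at least $n$. The rest of his strategy is as follows.

- If $P=1$, he declares truthfully, passes all checks, and performs the transfers as in Lemma 3.
- If $P=2$, he checks any false declaration as in Lemma 1. The ideal run of a phase then has at most $N$ nodes, for an $N$ determined by the current $\mathcal T$. He fixes $\epsilon$ for this $N$ by Lemma 2, makes the phase $\epsilon$-prepared, and accuses at the first $\epsilon$-faulty transfer. He continues every race until $\Sigma z=0$, which gives $\overline g\le0$.

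**Lemma 5.** *Consider a play of this strategy that has infinitely many phases and satisfies $\psi$. Then $\overline{m_q}>0$ iff $n_q$ is bounded along some infinite sequence of stops. Also, $\overline{b_j}>0$ iff $|\xi|$ is bounded along some infinite sequence of stops by player $j$.*

*Proof.* Consider a stop at $\xi$ at time $t$, in a phase whose program started at time $T$. We claim that $t=\Theta(T16^{|\xi|})$, that the collecting loops end by time $O(t)$, and that the loop for $f_q$ takes $\Theta(Tz^*_{f_q})+o(t)$ moves. The constants do not depend on $\xi$, and $o(\cdot)$ refers to the number of the phase.

If $P=1$, the virtual registers equal $Lz^*$ with $L=(1-o(1))T$, and the claim follows from (2).

If $P=2$, Lemma 2 gives $\|z-Tz^*\|\le T/2$ and $\Sigma z\le t\le\Sigma z+O(T)$. Since $\psi$ holds and $\overline g\le0$, all registers are at least $-o(t)$. By Lemma 4 the race ends at time $O(t)$. At that time $\Sigma z=0$, so every register is $o(t)$. The loop for $f_q$ has thus removed the content of $f_q$ up to $o(t)$, which proves the claim.

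Earlier phases contribute only $o(T)$ to the dimensions $m_q$ and $b_j$. At the end of the loop for $f_q$, the average in the corresponding dimension is therefore $\Theta((9/16)^{n_q(\xi)})+o(1)$. This average increases only during such loops, and the lemma follows. ∎

**Proposition 4.** *The winner $P$ of the parity game also wins the mean-payoff game with condition (3).*

*Proof.* We start with an observation about plays as in Lemma 5. Suppose that $\mathcal T$ grows infinite and $\overline{b_1}=\overline{b_2}=0$. We show that $q^*$ is odd iff $P=1$.

By Lemma 5, each $\xi$ is the site of only finitely many stops. Every stop occurs in $\mathcal T$ or one step beyond it. Hence $q^*$ is the least $q\ge1$ such that $n_q$ is bounded on an infinite subset of $\mathcal T$. The sets $\{\xi\in\mathcal T:n_{q^*}(\xi)\le B\}$ are prefix-closed. By König's lemma, $\mathcal T$ has an infinite branch whose largest recurring priority is below $q^*$. By the minimality of $q^*$, this priority equals $q^*-1$. The branch is won by $P$, which proves the observation.

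*Case $P=1$.* Lemma 3 gives $\psi$. If there are finitely many phases, player 2 stays in one of his loops. Then the averages in the new dimensions tend to $0$, so $q^*=d+1$ and (3) holds.

Otherwise, the first transfer of each phase takes at least $L=(1-o(1))T$ moves, so $\underline\ell\le1/2$. Player 1 never stops twice at the same $\xi$, so $\overline{b_1}=0$. If $\overline{b_2}>0$, we are done, so assume that $\overline{b_2}=0$. If $\mathcal T$ is infinite, the observation applies. If $\mathcal T$ is finite, there are only finitely many stops, and $q^*=d+1$ is odd.

*Case $P=2$.* Suppose that (3) holds. Then every register has a nonnegative lim-inf and $\underline\ell<1$. So player 1 leaves all his loops, and there are infinitely many phases.

Assume that $\mathcal T$ is finite. Then $\epsilon$ is eventually constant. As in the proof of Lemma 5, all registers are $o(t)$ at the end of each race, where $t$ is the time at which the blame gadget was entered. An accused register does not change in the gadget, so only finitely many transfers are $\epsilon$-faulty. By Lemma 2, late phases contain no false declaration. Each of them must then end with a stop by player 1 inside $\mathcal T$. This gives $\overline{b_1}>0$, contrary to (3).

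So $\mathcal T$ is infinite. Player 2 never stops twice at the same $\xi$, so $\overline{b_2}=0$. By the observation $q^*$ is even, again contrary to (3). ∎

## 5 Reduction to Two-Counter Parity Games

Fix a mean-payoff game $G$. After negating dimensions, its condition is a boolean function of finitely many atoms. Each atom is *strict*, of the form $\overline i>\nu$, or *weak*, of the form $\overline i\ge\nu$. The *owner* of a set $S$ of atoms is the player who wins when exactly the atoms in $S$ are true.

We construct a game $\Gamma$ in which the players first negotiate a finite list of thresholds. They then play $G$ with a parity condition defined by that list.

### 5.1 The game $\Gamma$

An *item* is a triple $(S,a,n)$ with integers $a,n\ge1$, and it belongs to the owner of $S$. It has one *event* for each atom of $S$. For a strict atom, the event is that the average in dimension $i$ exceeds $\nu+1/a$. For a weak atom, it is that this average exceeds $\nu-1/n$.

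**The dialogue.** The list is produced by running $\mathrm{call}(\emptyset,1)$. The procedure $\mathrm{call}(S,a)$ belongs to the owner of $S$, and the other player is its *challenger*. It performs the following iteration for $n=1,2,\dots$

1. For each $S'\supsetneq S$ owned by the challenger, in a fixed order, run $\mathrm{call}(S',n)$.
2. The challenger either *continues*, which appends a blank entry to the list, or *closes*, which appends the item $(S,a,n)$ and returns.

The nesting depth is bounded by the number of atoms. So an infinite dialogue has a unique call with infinitely many iterations, and we declare its owner the winner. Owners alternate with depth, so this is a parity condition with boundedly many priorities.

**The list game.** A finite dialogue yields a list $\Lambda$ of some length $r$, and is won by the winner of the following game $G_\Lambda$.

The players play in $G$ and keep a *rounded total*. Weights are added to it as usual, but at each time $2^j$ its coordinates are rounded down to multiples of $2^j/r$. The rounded average is within $2/r$ of the true one, and events are evaluated on it.

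Each item has a *pointer* that waits for its events in cyclic order. The item is *hit* whenever the pointer completes a cycle. The last item has no events and is hit at every move, while blanks are never hit. A play is won by the owner of the first item of $\Lambda$ that is hit infinitely often.

**Lemma 6.** *From $G$ one can compute a two-counter parity game with the same winner as $\Gamma$.*

*Proof.* We first show that the set of lists won by player 1 is $\Sigma^0_3$, uniformly in $G$. At time $2^j$, the vertex, the rounded average and the pointers range over a finite set $F$ that does not depend on $j$. The moves up to time $2^{j+1}$ form a finite game. Its outcome is the new element of $F$ together with the first item of the list that was hit. Let the letter $\gamma_j$ record, for each element of $F$, the sets of outcomes that player 1 can force. These letters form a computable word over a finite alphabet.

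Finite games are determined. So, after the first move, $G_\Lambda$ is equivalent to the game in which player 1 names a set allowed by $\gamma_j$ and player 2 picks an outcome from it. This is the acceptance game of an alternating parity automaton on $\gamma_0\gamma_1\cdots$. Such an automaton can be effectively converted into a deterministic Muller automaton [10,13]. Acceptance of a computable word is then a boolean combination of $\Pi^0_2$ statements, and hence is $\Sigma^0_3$.

At the end of a finite dialogue, let the players evaluate this $\Sigma^0_3$ statement. They choose the three quantified numbers by counting, and a player who counts forever loses. The result is a parity game on a computable finitely branching graph with boundedly many priorities. ∎

### 5.2 Types

Let $P$ be the winner of $\Gamma$ and $Q$ his opponent. To win $G$, player $P$ will switch between strategies for infinitely many lists. We now define the finite information that two such strategies must share for a switch to be harmless.

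For each list $\Lambda$ won by $P$, fix a winning strategy $\sigma_\Lambda$. Let $H_t$ be the set of histories of length $t$ consistent with it. For $0\le i\le r$, the *$i$-view* of a history consists of its last vertex, its true average rounded down to multiples of $2^{-i}$, and the pointers of the first $i$ entries. It determines all lower views, and it ranges over a finite set $Z_i$ that is independent of $\Lambda$.

Suppose that entry $i$ is a $Q$-item. On consistent histories, consider the relation "$h'$ extends $h$, and in between entry $i$ is hit but no earlier $P$-item is". There is no infinite chain of such extensions, since it would give a play won by $Q$. Let $\rho_i(h)$ be the ordinal rank of $h$ in this relation. For all other entries put $\rho_i=0$. We order the tuples $R_i=(\rho_1,\dots,\rho_i)$ lexicographically. The definition gives the following property.

> $(*)$ If $h'$ extends $h$ and no $P$-item among the first $i$ entries is hit in between, then $R_i(h')\le R_i(h)$. The inequality is strict if a $Q$-item among these entries is hit.

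For $\zeta\in Z_i$, let $\mu_i(\zeta,t)$ be the least value of $R_i$ on histories in $H_t$ with $i$-view $\zeta$, or $\infty$ if there are none. A history is *$i$-optimal* if it attains this minimum for its own $i$-view. It is *optimal* if it is $i$-optimal for all $i\le r$. Every history is $0$-optimal.

**Lemma 7.** *If $h\in H_t$ is $l$-optimal for all $l<i$, then some optimal history in $H_t$ has the same $i$-view as $h$.*

*Proof.* Take an $i$-optimal $h'\in H_t$ with the same $i$-view. For $l<i$ it has the same $l$-view as $h$, and $R_l(h')\le R_l(h)$. So it is $l$-optimal as well. Repeat with $i+1$ in place of $i$. ∎

Let $O_i(t)$ be the set of $i$-views of optimal histories in $H_t$. Let $\preceq_i^t$ be the preorder on $Z_i$ induced by $\mu_i(\cdot,t)$. The pair $(O_i(t),\preceq_i^t)$ takes finitely many values, and every sequence in a well-order has a nondecreasing subsequence. We may therefore diagonalize over the countably many lists. This gives an infinite set $J$ of times such that, for every list $\Lambda$ won by $P$, the following hold on a cofinite subset $J_\Lambda\subseteq J$:

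- each pair $(O_i(t),\preceq_i^t)$ is constant, and we call its value the *type* $\theta_i(\Lambda)$;
- each $\mu_i(\zeta,t)$ is nondecreasing in $t$.

The *typed dialogue* changes the rules of the dialogue in two ways.

- Player $P$ announces a type $\theta_0$ at the start, and a type $\theta_i$ right after the $i$-th entry is appended.
- In a call owned by $P$, player $Q$ answers *wait* or *ready* at the end of each iteration. The answer wait continues the call. From the first ready on, $P$ alone decides whether the call continues or closes.

Player $P$ wins a finite typed dialogue if he wins $G_\Lambda$ and $\theta_i=\theta_i(\Lambda)$ for all $i$. He wins an infinite one if he owns the infinite call and $Q$ never says ready in it.

**Lemma 8.** *Player $P$ wins the typed dialogue.*

*Proof.* Otherwise $Q$ has a winning strategy $\tau$, by determinacy. Let $Q$ play the original dialogue as follows. He closes a call of $P$ as soon as $\tau$ has said ready in that call for every possible sequence of announcements so far. The resulting dialogue, combined with any announcements, is a legal typed dialogue consistent with $\tau$.

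Suppose that a call of $P$ is infinite. Each announcement has finitely many possible values. By König's lemma, there are announcements for which $\tau$ never says ready in this call, and they defeat $\tau$. If instead the dialogue ends with a list won by $P$, then the correct announcements defeat $\tau$. Neither can happen, so $Q$ wins $\Gamma$, a contradiction. ∎

### 5.3 The winner of $\Gamma$ is the winner of $G$

**Proposition 5.** *Player $P$ has a winning strategy in $G$.*

*Proof.* Fix a winning strategy of $P$ in the typed dialogue. A dialogue consistent with it is determined by the sequence of $Q$'s answers. If only finitely many answers are wait, the dialogue is finite, because otherwise $P$ would lose it. In a finite dialogue, each $P$-item corresponds to one answer ready, given before the item is appended. To *reopen* a $P$-item means to change this answer to wait and all later answers to ready.

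**The strategy.** Player $P$ plays $G$ in stages. At the start of stage $k$, at time $t_k$, he holds a finite dialogue with list $\Lambda_k$, where $t_k\in J_{\Lambda_k}$. He also holds a *virtual history* $h_k$ of length $t_k$, which is optimal for $\Lambda_k$ and ends in the current vertex. Initially all answers are ready. He follows $\sigma_{\Lambda_1}$ up to a time $t_1\in J_{\Lambda_1}$ and obtains $h_1$ from Lemma 7.

During stage $k$ he follows $\sigma_{\Lambda_k}$ as if the past were $h_k$. Events and hits refer to this virtual play. A $P$-item is *complete* if each of its events has occurred since the item was last put on the list. Some $P$-item eventually becomes complete, because $\sigma_{\Lambda_k}$ is winning.

Player $P$ then plays on until a time $t_{k+1}\ge2t_k$ that lies in $J_{\Lambda_k}$, and also in $J_\Lambda$ for each of the finitely many lists $\Lambda$ obtainable by one reopening. Among the complete $P$-items, he reopens the one whose answer ready comes first. This gives $\Lambda_{k+1}$. Let $p_k$ be the number of entries that precede the changed answer. These entries and their types are retained. All later entries count as newly put on the list.

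Let $h_k'$ be the virtual history at the end of the stage. Let $i_k$ be the largest $i\le p_k$ such that $h_k'$ is $l$-optimal for all $l<i$. By Lemma 7, the $i_k$-view of $h_k'$ belongs to $O_{i_k}$ for $\Lambda_k$. The two lists share the type $\theta_{i_k}$. So this view is also the view of an optimal history of length $t_{k+1}$ for $\Lambda_{k+1}$, which $P$ takes as $h_{k+1}$.

**The limit dialogue.** An answer changes from wait to ready only when an earlier answer changes. By induction, every answer changes finitely often. Hence $p_k\to\infty$, and the dialogues converge to an infinite one, consistent with $P$'s strategy. So $P$ owns a $\mathrm{call}(S,a)$ in which $Q$ answers wait forever. From now on, entries and types refer to this limit dialogue.

**Claim.** *For every $i\ge0$ and all sufficiently large $k$, we have $i_k>i$, and none of the first $i$ entries is hit in stage $k$.*

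The case $i=0$ follows from $p_k\to\infty$. Assume the claim for $i-1$. Then in late stages $p_k>i$, and the switch from $h_k'$ to $h_{k+1}$ preserves the $i$-view.

Suppose that entry $i$ is a $P$-item. Once it is permanently on the list, it never becomes complete, since that would force $p_k<i$. So one of its events no longer occurs. Its pointer is preserved by late switches, so it is hit only finitely often. Thus, whatever entry $i$ is, $(*)$ applies to all late stages.

Let $\zeta_k$ be the $i$-view of $h_k$, so that $\zeta_{k+1}$ is the $i$-view of $h_k'$. Computing for the list $\Lambda_k$, we get
$$\mu_i(\zeta_{k+1},t_{k+1})\le R_i(h_k')\le R_i(h_k)=\mu_i(\zeta_k,t_k)\le\mu_i(\zeta_k,t_{k+1}).$$
Hence $\zeta_{k+1}\preceq_i\zeta_k$ in the fixed preorder of the type $\theta_i$. The decrease is strict if $h_k'$ is not $i$-optimal, or if entry $i$ is a $Q$-item that is hit in stage $k$. Since $Z_i$ is finite, this happens only finitely often. The claim follows.

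**The real play.** The switch at time $t_{k+1}$ changes each virtual total by at most $2^{-i_k}t_{k+1}$. Since $i_k\to\infty$ and the times at least double, the virtual and real totals differ by $o(t)$. The lengths of the lists tend to infinity, so the rounding error vanishes too. Events are therefore evaluated on averages within $o(1)$ of the real ones. Let $S^*$ be the set of atoms true in the real play.

The $n$-th answer wait in the infinite $\mathrm{call}(S,a)$ was produced by reopening a complete item $(S,a,n')$ with $n'\ge n$. The position of this item in its list is at least $n$, so the time at which it was put there tends to infinity with $n$. All its events occurred after that time. It follows that $\overline i\ge\nu+1/a$ for every strict atom of $S$, and $\overline i\ge\nu$ for every weak one. Thus $S\subseteq S^*$.

Suppose that $Q$ owns $S^*$. Then $S^*\supsetneq S$, and the infinite call runs $\mathrm{call}(S^*,a')$ for every $a'$. Choose $a'$ so large that $\overline i>\nu+1/a'$ for every strict atom of $S^*$. This call leaves an item $(S^*,a',n)$ in the limit list, and each of its events occurs infinitely often. Its pointer is preserved by late switches, so it is hit infinitely often. This contradicts the claim. Hence $P$ owns $S^*$ and wins the play. ∎

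Proposition 4 gives one reduction, and Lemma 6 with Proposition 5 gives the other.

**Theorem 3.** *Deciding the winner of a robust multidimensional mean-payoff game is many-one equivalent to deciding the winner of a two-counter parity game.*

**Corollary 1.** *For one fixed condition, deciding the winner is both $\Sigma^1_1$-hard and $\Pi^1_1$-hard. There is a game that player 1 wins, but in which he has no hyperarithmetical winning strategy.*

*Proof.* The recurrence problem of [2] and its complement are two-counter parity games with priorities in $\{0,1,2\}$. Apply Proposition 4 with $d=2$.

Being a winning strategy is a $\Pi^1_1$ property. By Kleene's theorem on quantification over hyperarithmetical sets [12], having a hyperarithmetical winning strategy is also $\Pi^1_1$. It cannot coincide with the $\Sigma^1_1$-hard property of being the winner. ∎

## 6 Discussion

**Additional intuition.** The reduction in [15] stores the counters in separate dimensions. Here the whole configuration is one ratio, and all tests concern the three sides of one triangle. In the plane, the tests can share two dimensions because they take place at increasing scales, and each reset hides the outcomes at smaller scales.

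A single atom can be $\Sigma^0_3$-complete as a set of plays, while parity conditions are only boolean combinations of $\Sigma^0_2$ sets. Theorem 3 shows that this extra level adds nothing to the decision problem. The reason is that averages forget the past: at any fixed precision, only finitely many views of a history matter.

**Mean-payoff expressions.** Theorem 2 also applies to the expressions of [5]. It is undecidable whether player 1 can make $\max(\min(\underline u,\underline v,\underline s),\overline g)$ nonnegative.

**What remains open.** Theorem 1 is optimal in the number of dimensions, but we do not know whether Theorem 2 is optimal in the number of atoms. In particular, we have not settled the condition $(\underline u\ge0\wedge\underline v\ge0)\vee\overline g\ge0$. Also, Proposition 4 uses $2d+9$ dimensions for priorities up to $d$, so Theorem 3 does not give the exact degree for a fixed number of dimensions.
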